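\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\bbR}{\mathbb{R}}
\newcommand{\bbF}{\mathbb{F}}
\newcommand{\bfC}{\mathbf{C}}
\newcommand{\bfD}{\mathbf{D}}
\newcommand{\bfI}{\mathbf{I}}
\newcommand{\bfM}{\mathbf{M}}
\newcommand{\bfP}{\mathbf{P}}
\newcommand{\bfQ}{\mathbf{Q}}
\newcommand{\bfR}{\mathbf{R}}
\newcommand{\bfT}{\mathbf{T}}
\newcommand{\bfX}{\mathbf{X}}
\newcommand{\bfZ}{\mathbf{Z}}
\newcommand{\bfPhi}{\boldsymbol{\Phi}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ECTFF}{\operatorname{ECTFF}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\title{Real equi-chordal tight fusion frames\\ with quadratically many subspaces}
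\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An equi-chordal tight fusion frame (ECTFF) is a sequence of $n$ subspaces of dimension $r$ in $\bbR^m$ that achieves the simplex bound, and so is an optimal packing in the Grassmannian.
When $r=1$ these are the real equiangular tight frames, which are rare because they must satisfy the integrality conditions of strongly regular graphs.
We show that no arithmetic obstruction survives when $r$ and $m-r$ are comparable to $m$.
In that regime, a real ECTFF exists for every $m$, every $r$ and every $n$ between a constant and a constant multiple of $m^2$.
Gerzon's bound shows that this range is best possible up to the constants.
The proof assembles an ECTFF from sparse regular simplices of projections with prescribed centroids, and makes each simplex exactly regular by means of a flow on an expander graph.
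\end{abstract}

\section{Introduction}

Let $0<r<m$ and $n\geq2$ be integers, and let $\bfP_1,\dotsc,\bfP_n$ be the orthogonal projections onto $n$ subspaces of $\bbR^m$, each of dimension $r$.
The squared \textit{chordal distance} between the $i$th and $j$th subspaces is $r-\Tr(\bfP_i\bfP_j)$.
A basic problem in frame theory and coding theory is to place the subspaces so that the smallest of these distances is as large as possible.
The benchmark is the \textit{simplex bound} of Conway, Hardin and Sloane~\cite{CHS}:

\begin{theorem}
\label{thm:simplex}
Any $n$ projections of rank $r$ on $\bbR^m$ satisfy
\begin{equation*}
\max_{i\neq j}\Tr(\bfP_i\bfP_j)\geq\tfrac{r(nr-m)}{m(n-1)}.
\end{equation*}
Equality holds if and only if $\sum_i\bfP_i=\frac{nr}{m}\bfI$ and $\Tr(\bfP_i\bfP_j)$ is the same for all $i\neq j$.
In that case $n\leq\frac12m(m+1)$.
\end{theorem}

A sequence that gives equality is an \textit{equi-chordal tight fusion frame}, denoted $\ECTFF(m,n,r)$, and the restriction $n\leq\frac12m(m+1)$ is \textit{Gerzon's bound}.
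Besides being optimal packings, ECTFFs give optimally robust encodings in the sense of~\cite{KPCL}.
The central question about them is for which triples $(m,n,r)$ they exist.

When $r=1$, Theorem~\ref{thm:simplex} is the Welch bound~\cite{Welch} and an ECTFF is a real \textit{equiangular tight frame} (ETF).
Here the question is arithmetic.
Real ETFs are equivalent to certain strongly regular graphs on $n-1$ vertices, and Fickus, Jasper, Mixon, Peterson and Watson~\cite{FJMPW} showed that those which are symmetric about their centroid are also equivalent to strongly regular graphs on $n$ vertices.
If $1<m<n-1$ and $n\neq 2m$, then $m(n-1)/(n-m)$ must be the square of an odd integer~\cite{STDH}.
In particular $n-m$ divides $m(m-1)$, so only $m^{o(1)}$ values of $n$ are possible in dimension $m$.

For larger $r$, one expects more freedom.
There are $nr(m-r)$ variables and roughly $\frac12(n^2+m^2)$ equations.
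Numerical searches often reach the simplex bound~\cite{CHS,DHST}, and Cohn, Kumar and Minton~\cite{CKM} gave computer-assisted existence proofs in many small Grassmannians.
The known infinite families, however, are algebraic.
They come from ETFs, block designs, difference sets, difference families and group representations, together with complements of these~\cite{Zauner,CHRSS,King,FIJK,FMW,FIJM}, and each needs $(m,n,r)$ to have a special form.
For example,~\cite{CHRSS} achieves Gerzon's bound when $m\equiv7\bmod 8$ is prime and $r=\frac12(m-1)$.
As far as we know, no previous result gives a long interval of values of $n$, or even a single $n$ of order $m^2$, for arbitrary $m$ and $r$ of comparable size.
We prove the following:

\begin{theorem}
\label{thm:main}
There is an absolute constant $C$ with the following property.
Let $0<r<m$ be integers and let $K=m/\min\{r,m-r\}$.
Then a real $\ECTFF(m,n,r)$ exists for every integer $n$ with
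\begin{equation*}
CK^{20}\leq n\leq\frac{m^2}{CK^{20}}.
\end{equation*}
\end{theorem}

There is no divisibility condition on $m$, $n$ or $r$.
For all of these parameters, the optimal packing distance in the real Grassmannian is exactly the simplex bound.
The same then holds in the complex Grassmannian, since a real ECTFF is also a complex one.

In the next section, we explain how an ECTFF can be assembled from smaller simplices with suitable centroids, and we collect the tools we need.
Section~3 constructs these simplices, and contains the main new argument.
In Section~4, we prove Theorem~\ref{thm:main} and discuss its consequences and limitations.

\section{Preliminaries and Motivation}

Replacing each $\bfP_i$ with $\bfI-\bfP_i$ turns an $\ECTFF(m,n,r)$ into an $\ECTFF(m,n,m-r)$.
We therefore assume throughout that $r\leq\frac m2$, and write
\begin{equation*}
\rho=\tfrac rm,\qquad K=\tfrac1\rho\geq2,\qquad q=r(1-\rho).
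\end{equation*}
Matrices carry the inner product $\ip{\bfX}{\bfX'}=\Tr(\bfX^{\mathsf T}\bfX')$.
If $\bfP_i$ is a projection of rank $r$, then $\bfQ_i=\bfP_i-\rho\bfI$ has squared norm $q$, and $\ip{\bfQ_i}{\bfQ_j}=\Tr(\bfP_i\bfP_j)-\rho r$.
Thus $n$ such projections form an ECTFF if and only if
\begin{equation}
\label{eq:ectff}
\ip{\bfQ_i}{\bfQ_j}=-\tfrac q{n-1}\quad\text{for all }i\neq j.
\end{equation}

\subsection{Simplices and their centroids}

\begin{definition}
A sequence $\{\bfZ_g\}$ of $N\geq2$ matrices is a \textit{centered simplex} if there exists $\varepsilon\geq0$ such that $\ip{\bfZ_g}{\bfZ_{g'}}=\varepsilon(N\delta_{g,g'}-1)$ for all $g$ and $g'$.
\end{definition}

A centered simplex sums to zero.
As such, the matrix $\rho\bfI+\bfC_x$ in the next result is the centroid of the $x$th subsequence of projections.

\begin{lemma}
\label{lem:glue}
Let $n=N_1+\dotsb+N_w$ where each $N_x\geq2$, and let $\gamma=\frac{qn}{n-1}$.
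For each $x$, let $\bfP_{x,g}=\rho\bfI+\bfC_x+\bfZ_{x,g}$, $g=1,\dotsc,N_x$, be projections of rank $r$.
Suppose that
\begin{enumerate}
\item[(i)] for each $x$, $\{\bfZ_{x,g}\}_g$ is a centered simplex;
\item[(ii)] each $\bfZ_{x,g}$ is orthogonal to every $\bfC_y$, and to every $\bfZ_{y,g'}$ with $y\neq x$;
\item[(iii)] $\ip{\bfC_x}{\bfC_y}=\gamma(\frac{\delta_{x,y}}{N_x}-\frac1n)$ for all $x$ and $y$.
\end{enumerate}
Then these $n$ projections form an $\ECTFF(m,n,r)$.
\end{lemma}

\begin{proof}
Since $q=\gamma-\frac\gamma n$, we have $\|\bfZ_{x,g}\|^2=q-\|\bfC_x\|^2=\gamma(1-\frac1{N_x})$.
By (i), distinct members of $\{\bfZ_{x,g}\}_g$ thus have inner product $-\gamma/N_x$.
It follows that any two of the $n$ matrices $\bfC_x+\bfZ_{x,g}$ have inner product $-\frac\gamma n=-\frac q{n-1}$, giving~\eqref{eq:ectff}.
\end{proof}

This lemma abstracts the Steiner construction of ETFs~\cite{GS,FMT}.
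For example, the $6\times16$ Steiner ETF displayed in~\cite{FJMPW} consists of four sets of four vectors.
The projections in each set have a diagonal centroid, with three entries equal to $\frac13$ and three equal to $0$.
This gives $\|\bfC_x\|^2=\frac16$ and $\ip{\bfC_x}{\bfC_y}=-\frac1{18}$ for $x\neq y$, which is (iii) with $\gamma=\frac89$.
Condition (ii) holds because different sets use disjoint off-diagonal positions.

In rank one, these centroids are scaled incidence vectors of a block design, and this makes the construction rigid.
We keep the centroids diagonal and the off-diagonal supports disjoint.
However, we will show that in large rank the centroids can be prescribed freely within a small neighborhood of $\rho\bfI$.

\subsection{Flows and packings}

For an odd prime $p$, let $\calG=\bbF_p^2$ and $\calG^*=\calG\setminus\{0\}$, and let
\begin{equation*}
\bfT_1=\begin{bmatrix}1&1\\0&1\end{bmatrix},\qquad
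\bfT_2=\begin{bmatrix}1&0\\1&1\end{bmatrix}.
\end{equation*}
A function on $\calG^*$ is \textit{even} if it takes the same value at $u$ and $-u$.
Let $\mathcal F$ be the compact convex set of pairs $\varphi=(\varphi_1,\varphi_2)$ of even functions from $\calG^*$ to $[-\frac12,\frac12]$, and define
\begin{equation*}
(\partial\varphi)(u)=\sum_{j=1}^2\bigl[\varphi_j(u)-\varphi_j(\bfT_j^{-1}u)\bigr].
\end{equation*}

\begin{lemma}
\label{lem:flow}
There is an absolute constant $h>0$ such that every even function $z:\calG^*\to[-h,h]$ that sums to zero equals $\partial\varphi$ for some $\varphi\in\mathcal F$.
\end{lemma}

\begin{proof}
By a well-known consequence of Selberg's theorem~\cite[Section~4.4]{Lubotzky}, the Cayley graphs of $\mathrm{SL}_2(\bbF_p)$ with edges $\{\bfM,\bfT_j\bfM\}$ form an expander family.
That is, for some absolute $h>0$, any set $S$ containing at most half of the vertices is left by at least $2h|S|$ edges.
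The map that sends $\bfM$ to its first column has fibers of equal size.
Taking preimages under it gives the same property for the multigraph on $\calG^*$ with edges $\{u,\bfT_ju\}$.

Give each edge of this multigraph capacity $\frac12$.
For any $S\subseteq\calG^*$, we have $|\sum_{u\in S}z(u)|\leq h\min\{|S|,|\calG^*\setminus S|\}$, and this is at most the capacity of the cut determined by $S$.
By the max-flow min-cut theorem, some flow within these capacities has net outflow $z$.
Let $\varphi_j(u)$ be its value on the edge from $u$ to $\bfT_ju$, so that $\partial\varphi=z$.
Since $z$ is even, we may then replace $\varphi_j(u)$ with $\frac12[\varphi_j(u)+\varphi_j(-u)]$.
\end{proof}

The next result is a variant of a theorem of Sauer and Spencer~\cite{SS}, and has the same proof.

\begin{lemma}
\label{lem:pack}
Let $\Gamma_1,\dotsc,\Gamma_w$ be graphs on a common vertex set, each of maximum degree at most $\Delta$, where $\Delta\geq1$.
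Suppose the vertices are partitioned into classes of size at least $4w\Delta^2$, together with at most one singleton class.
Then there are class-preserving permutations $\pi_x$ for which the graphs $\pi_x(\Gamma_x)$ are edge-disjoint.
\end{lemma}

\begin{proof}
Place the graphs one at a time, and let $H$ be the union of those already placed.
Let $\Gamma$ be a class-preserving copy of the next graph that shares as few edges with $H$ as possible.
Suppose they share an edge.
One of its endpoints $u$ lies in a large class.
At most $1+\Delta+2(w-1)\Delta^2<4w\Delta^2$ vertices are equal to $u$, adjacent to $u$ in $\Gamma$, or reachable from $u$ by one edge of $\Gamma$ and one edge of $H$ in either order.
Choose any other vertex $u'$ in the class of $u$, and exchange $u$ and $u'$ in $\Gamma$.
No shared edge now meets $u$ or $u'$, and all other edges are unchanged.
This contradicts the choice of $\Gamma$.
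\end{proof}

\section{Sparse simplices of projections with a prescribed centroid}

Let $A$ be a large absolute constant, to be chosen in the proof of Theorem~\ref{thm:simplices}.
In this section, the constants implied by $O(\cdot)$ are absolute and do not depend on $A$.
Let $\ell$ and $b$ be the smallest even integers with $\ell\geq10K$ and $b\geq AK^3$, and set
\begin{equation*}
B=5\ell,\qquad \lambda=4Bb,\qquad \Delta=6B.
\end{equation*}
Note that $B$ and $\Delta$ are $O(K)$.
We consider primes $p$ that satisfy
\begin{equation}
\label{eq:p}
p>4\lambda,\qquad N=p^2\leq\frac{m}{b^2K\lambda},
\end{equation}
and assume that $m$ is large enough for one to exist.

Write $m=2L+2B+e$ where $e\in\{0,1\}$.
We partition the coordinates $1,\dotsc,m$ into \textit{cells}:
\begin{itemize}
\item for $j=1,\dotsc,L$, \textit{cell $j$} is the ordered pair $(j,m+1-j)$;
\item the \textit{middle cells} are the pairs $(L+j,L+B+j)$ for $j=1,\dotsc,B$;
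\item if $e=1$, the coordinate $L+2B+1$ forms a singleton cell.
\end{itemize}
A \textit{block} of an $m\times m$ matrix is a submatrix indexed by two cells.

Let $\sigma$ be the largest integer with $\sigma\leq m/b$ and $\sigma\equiv L\bmod2$, so that $\sigma\geq\frac m{2b}\geq\ell$.
We call cells $1,\dotsc,\sigma$ \textit{control cells}, and cells $\sigma+1,\dotsc,L$ \textit{ordinary cells}.
A vector $c\in\bbR^\sigma$ is \textit{admissible} if its entries sum to zero and have modulus at most $\frac\rho2$.
For such $c$, let $\bfC(c)$ be the diagonal matrix that equals $c(j)$ on both coordinates of control cell $j$ and is zero elsewhere.
The goal of this section is the following result:

\begin{theorem}
\label{thm:simplices}
For any prime $p$ that satisfies~\eqref{eq:p}, there is a graph $\Gamma$ on the cells, of maximum degree at most $\Delta$, with the following property.
For every admissible $c$, there are $N=p^2$ projections of rank $r$ of the form $\rho\bfI+\bfC(c)+\bfZ_g$, where $\{\bfZ_g\}$ is a centered simplex and each $\bfZ_g$ vanishes outside the blocks indexed by edges of $\Gamma$.
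\end{theorem}

These $N$ projections will be the orbit of a single sparse projection under a group of rotations of the cells.

\subsection{A banded projection}

We begin with a version of the \textit{spectral tetris} construction of~\cite{CFMWZ}.
For an integer $j\geq\sigma$ with $j\equiv\sigma\bmod2$, define the \textit{offset} of $j$ to be the fractional part of $\rho j$.

\begin{lemma}
\label{lem:tetris}
For every admissible $c$, there is a real projection $\bfP$ of rank $r$ such that:
\begin{enumerate}
\item[(a)] $\bfP(j,j')=0$ whenever $|j-j'|\geq B$;
\item[(b)] the diagonal blocks of $\bfP$ are those of $\rho\bfI+\bfC(c)$;
\item[(c)] for $j,j'\leq L$, the block indexed by cells $j$ and $j'$ is $\bfP(j,j')\bfI_2$;
\item[(d)] the entries of $\bfP$ between ordinary cells do not depend on $c$. Moreover, if the offsets of $j$ and $j'$ differ by at most $\eta$, then
\begin{equation*}
\bfP(j+v,j+v')^2-\bfP(j'+v,j'+v')^2=O(\eta)
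\end{equation*}
for all $v,v'\geq1$ for which these four indices are ordinary.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $a(1),\dotsc,a(m)$ be the diagonal entries of $\rho\bfI+\bfC(c)$.
They lie in $[\frac\rho2,\frac34]$, and the first $\sigma$ of them sum to $\rho\sigma$.
Split the coordinates $1,\dotsc,m-L$ into \textit{runs} of consecutive coordinates.
The first $\sigma$ are split into runs of size between $\ell$ and $2\ell$, the next $L-\sigma$ into pairs, and the last $2B+e$ into ten runs of size $\ell$ or $\ell+1$.
Lay the runs end to end along $[0,r]$, starting at $0$, giving each an interval $I$ whose length is the sum of its values $a(j)$.
Let $\omega_i(I)$ be the length of $I\cap[i-1,i]$.

For each run, we choose a real matrix with $r$ orthogonal rows whose squared norms are the $\omega_i(I)$, and whose columns have squared norms $a(j)$.
For a pair, $I$ has length $2\rho\leq1$, so only two consecutive values $\omega$ and $\omega'$ can be nonzero.
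We take the corresponding rows to be $(\omega/2)^{\frac12}(1,1)$ and $(\omega'/2)^{\frac12}(1,-1)$.

For a run of size $\nu\geq\ell$, the nonzero $\omega_i(I)$ consist of $k\leq\frac34\nu$ ones and at most two smaller numbers.
Padded with zeros to length $\nu$, they majorize the values $a(j)$ of the run.
Indeed, the inequality for the sum of the $s$ largest terms is clear if $s\leq k$ or $s\geq k+2$.
If $s=k+1$, the remaining $\omega_i(I)$ sum to at most $1$, while the remaining $a(j)$ sum to at least $(\frac\nu4-1)\frac\rho2\geq1$.
By the Schur--Horn theorem~\cite{Horn}, some real symmetric matrix has the $\omega_i(I)$ as its spectrum and the $a(j)$ as its diagonal.
Factoring it gives the required matrix.

These matrices form the first $m-L$ columns of an $r\times m$ matrix $\bfPhi$.
Define the other columns by reflection: $\bfPhi(r+1-i,m+1-j)=\bfPhi(i,j)$ for $j\leq L$.
The reflected runs occupy $[r-\rho L,r]$, and so all of the intervals together tile $[0,r]$.
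Thus $\bfPhi$ has orthonormal rows, and $\bfP=\bfPhi^{\mathsf T}\bfPhi$ is a projection of rank $r$ with diagonal $a$.

A unit interval meets at most two of the long runs, since each of their intervals has length at least $5$.
It also meets at most $\frac K2+2$ pairs.
Each row of $\bfPhi$ is therefore supported on at most $4\ell+K+4\leq B$ consecutive coordinates, giving (a).
Claims (b) and (c) follow from (a) and the reflection symmetry.

For (d), note the intervals of the pairs do not depend on $c$, and the pair that begins at coordinate $j+1$ has interval $[\rho j,\rho j+2\rho]$.
For coordinates in distinct pairs with intervals $I$ and $I'$, the squared entry of $\bfP$ is $\frac14\sum_i\omega_i(I)\omega_i(I')$, since at most one term of this sum is nonzero.
For the two coordinates of a single pair, it is $\frac12\sum_i\omega_i(I)^2-\rho^2$.
Both expressions are unchanged when the intervals are translated by a common integer, and both are $O(1)$-Lipschitz under a common real translation.
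\end{proof}

\subsection{Orbits and their energies}

Suppose each cell $v$ has a \textit{label} $s(v)\in\calG$, where the singleton cell, if present, has label $0$.
For $g\in\calG$, let $\bfD_g$ be the orthogonal matrix that rotates each two-element cell $v$ by the angle $2\pi\,s(v)\cdot g/p$ and fixes the singleton.

Let $\bfZ$ be a symmetric matrix whose diagonal blocks vanish.
Each $2\times2$ block of $\bfZ$ is uniquely an orthogonal sum $\bfX_1+\bfX_2$ of a multiple of a rotation and a multiple of a reflection.
For a block that involves the singleton, let $\bfX_1$ be the whole block and let $\bfX_2=\mathbf0$.
The \textit{energy} $E:\calG\to[0,\infty)$ of $\bfZ$ is the even function obtained as follows.
For each ordered pair $(v,v')$ of distinct cells, add $\frac12\|\bfX_1\|^2$ at each of $\pm(s(v)-s(v'))$, and add $\frac12\|\bfX_2\|^2$ at each of $\pm(s(v)+s(v'))$.
We call these four elements of $\calG$ the \textit{frequencies} of $\{v,v'\}$.

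\begin{lemma}
\label{lem:energy}
If $E(0)=0$ and $E$ is constant on $\calG^*$, then $\{\bfD_g\bfZ\bfD_g^{\mathsf T}\}_{g\in\calG}$ is a centered simplex.
\end{lemma}

\begin{proof}
If $\bfR_\alpha$ denotes rotation by $\alpha$, then $\bfR_\alpha(\bfX_1+\bfX_2)\bfR_\beta^{\mathsf T}=\bfR_{\alpha-\beta}\bfX_1+\bfR_{\alpha+\beta}\bfX_2$.
The inner product of this matrix with $\bfX_1+\bfX_2$ is $\cos(\alpha-\beta)\|\bfX_1\|^2+\cos(\alpha+\beta)\|\bfX_2\|^2$.
The same formula holds for blocks that involve the singleton.
Summing over all blocks gives
\begin{equation*}
\ip{\bfD_g\bfZ\bfD_g^{\mathsf T}}{\bfD_{g'}\bfZ\bfD_{g'}^{\mathsf T}}
=\sum_{u\in\calG}E(u)\cos\bigl(2\pi\,u\cdot(g-g')/p\bigr).
\end{equation*}
If $E(0)=0$ and $E=\varepsilon$ on $\calG^*$, this sum is $\varepsilon(N\delta_{g,g'}-1)$.
\end{proof}

This criterion underlies the known constructions of ECTFFs from difference families~\cite{FMW,FIJM}.
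There, the energy is constant because of an exact combinatorial count, and this restricts the parameters.
Here, counting will only make the energy nearly constant.
We remove the remaining error with plane rotations, each of which in effect moves energy between just two pairs of frequencies.

\subsection{Balancing the energy}

\begin{proof}[Proof of Theorem~\ref{thm:simplices}]
Let $\bfP$ be given by Lemma~\ref{lem:tetris}.
Let $\Gamma_0$ be the graph that joins two cells when they contain coordinates that differ by less than $B$.
Its maximum degree is at most $4B$.

\smallskip\noindent\textit{Step 1: families of similar segments.}
Divide the ordinary cells, in order, into a gap of $B$ cells, a \textit{segment} of $\lambda$ cells, a gap of $B$ cells, and so on, ending with a gap of between $B$ and $2B+\lambda$ cells.
The offset of the segment $j+1,\dotsc,j+\lambda$ is the offset of $j$, and its cell $j+v$ is said to be at \textit{position} $v$.

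Let $\eta=\frac1{bK}$.
Sort the segments into $\lceil1/\eta\rceil$ classes so that offsets in the same class differ by at most $\eta$.
Within each class, form as many disjoint \textit{families} of $2(N-1)$ segments as possible, and let $f$ be the total number of families.
A cell is \textit{regular} if it lies in a segment of some family, and \textit{irregular} otherwise.

The irregular cells are the control cells, the middle cells, the singleton, the gaps and the unused segments.
By~\eqref{eq:p}, their number is
\begin{equation*}
\mu=O\bigl(\tfrac mb+\tfrac{N\lambda}{\eta}\bigr)=O\bigl(\tfrac mb\bigr).
\end{equation*}
If $A$ is large, at least $\frac m4$ cells are therefore regular, and so
\begin{equation}
\label{eq:f}
\tfrac m{8N\lambda}\leq f\leq\tfrac m{N\lambda}.
\end{equation}

In each family, index the segments as $S_t^+$ and $S_t^-$ for $t\in\calG^*$.
Also choose one segment of the family as its \textit{model}, and let $W(v,v')$ be the square of the entry of $\bfP$ between positions $v$ and $v'$ of the model.
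By Lemma~\ref{lem:tetris}(d), the corresponding squared entry in any segment of the family is $W(v,v')+O(\eta)$.

\smallskip\noindent\textit{Step 2: rotations.}
Call the positions $x_i=(4i-2)B$, $i=1,\dotsc,b$, the \textit{sites}.
The $\Gamma_0$-neighbors of a site lie in its own segment, and the neighborhoods of distinct sites are disjoint and nonadjacent.
Since $\bfP^2=\bfP$, we have $\sum_{v\neq x_i}W(x_i,v)=\rho(1-\rho)$.
As such, for each family and each $i$ there is a position $y_i\neq x_i$ with $|y_i-x_i|<B$ and
\begin{equation*}
W_i:=W(x_i,y_i)\geq W_0:=\tfrac\rho{4B}.
\end{equation*}
Let $j(i)=1$ when $i$ is odd and $j(i)=2$ when $i$ is even.

Fix any $\varphi\in\mathcal F$.
For each family, each $i$ and each $t\in\calG^*$, let $x^\pm$ be the cell at position $x_i$ of $S_t^\pm$, and define $\theta\in[0,\frac\pi2]$ by
\begin{equation}
\label{eq:tau}
\sin^2\theta=\tfrac12+\tau,\qquad \tau=\tfrac{W_0}{W_i}\varphi_{j(i)}(t).
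\end{equation}
Conjugate $\bfP$ by the orthogonal matrix that acts as $\bfR_\theta\otimes\bfI_2$ on the cells $x^+$ and $x^-$.
These rotations act on disjoint sets of coordinates.
Let $\bfP_\varphi$ be the projection obtained by applying all of them.

The rotated cells are pairwise nonadjacent and have diagonal blocks $\rho\bfI_2$.
Thus $\bfP_\varphi$ has the same diagonal blocks as $\bfP$, and we may write
\begin{equation*}
\bfP_\varphi=\rho\bfI+\bfC(c)+\bfZ_\varphi,
\end{equation*}
where the diagonal blocks of $\bfZ_\varphi$ vanish.
The only blocks that change are those between a rotated pair and its neighbors.
If a neighbor of $x^\pm$ had block $a\bfI_2$ with $x^\pm$, then it now has block $a\cos\theta\,\bfI_2$ with $x^\pm$ and, up to sign, block $a\sin\theta\,\bfI_2$ with $x^\mp$.

Let $\Gamma$ be $\Gamma_0$ together with these new edges.
Its maximum degree is at most $6B=\Delta$, and it depends on neither $c$ nor $\varphi$.

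\smallskip\noindent\textit{Step 3: labels of the regular cells.}
In both $S_t^+$ and $S_t^-$, a position $v$ that is not one of the $x_i$ or $y_i$ receives the label $3vt$.
The remaining labels are as follows, where $\bfT=\bfT_{j(i)}$:
\begin{equation*}
\begin{array}{c|cc}
&\text{position }x_i&\text{position }y_i\\\hline
S_t^+&3y_it-\bfT t&3y_it\\
S_t^-&3y_it+t&3y_it+\frac12(t-\bfT t)
\end{array}
\end{equation*}
Let $y^\pm$ be the cell at position $y_i$ of $S_t^\pm$.
The four edges between $x^\pm$ and $y^\pm$ have label differences
\begin{equation}
\label{eq:four}
\begin{aligned}
s(x^+)-s(y^+)&=-\bfT t,& s(x^+)-s(y^-)&=-\tfrac12(t+\bfT t),\\
s(x^-)-s(y^+)&=t,& s(x^-)-s(y^-)&=\tfrac12(t+\bfT t).
\end{aligned}
\end{equation}

Every edge of $\Gamma$ between regular cells lies within some $S_t^+\cup S_t^-$.
Its \textit{type} records its family, together with the positions and the signs $\pm$ of its endpoints.
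We claim that for each type, the label difference is $\bfM t$ for an invertible matrix $\bfM$ that does not depend on $t$.
This is clear for the edges in~\eqref{eq:four}.
Any other edge has an endpoint whose label is of the plain form $3vt$.
Its matrix $\bfM$ is then triangular, with both diagonal entries equal to $3k$ or $3k\pm1$ for some integer $k$ with $0<|k|<\lambda$.
These entries are nonzero in $\bbF_p$ since $p>4\lambda$.

The blocks of $\bfZ_\varphi$ between regular cells are multiples of $\bfI_2$.
A block $a\bfI_2$ and its transpose together contribute $2a^2$ to the energy at each of $\pm\bfM t$, and contribute nothing else.
In particular, these edges put no energy at $0$.

\smallskip\noindent\textit{Step 4: labels of the irregular cells.}
Call an edge of $\Gamma$ \textit{irregular} if it has an irregular endpoint.
There are at most $\Delta\mu$ such edges.
Give the singleton, whose neighbors are all irregular, the label $0$.
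Label the other irregular cells one at a time, as follows.

Let $\Theta=64\Delta^2\mu/N$.
At any stage, call $u\in\calG$ \textit{forbidden} if $u=0$, or if $u$ is a frequency of more than $\Theta$ irregular edges whose endpoints are both already labeled.
At most $1+4\Delta\mu/\Theta=1+\frac N{16\Delta}$ elements are forbidden.
For the next cell, each forbidden element and each labeled neighbor together rule out at most four labels.
This excludes at most $4\Delta+\frac N4<N$ labels, so we can label the cell without giving any of its edges a forbidden frequency.

At the end, $0$ is not a frequency of any irregular edge, and each $u\in\calG^*$ is a frequency of at most $\Theta+\Delta$ of them.
The blocks on these edges were not changed in Step~2.
Their entries have modulus at most $\frac32\rho$, since $\bfP$ is positive semidefinite.
The irregular edges therefore contribute at most
\begin{equation}
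\label{eq:irregular}
O\bigl(\rho^2(\Theta+\Delta)\bigr)=O\bigl(\tfrac\mu N+1\bigr)=O\bigl(\tfrac m{bN}\bigr)
\end{equation}
to the energy at each $u\in\calG^*$.
With all labels now fixed, the energy $E_\varphi$ of $\bfZ_\varphi$ satisfies $E_\varphi(0)=0$ for every $\varphi$.

\smallskip\noindent\textit{Step 5: computing the energy.}
First compute the contribution of the edges between regular cells as if every segment had exactly the squared entries $W(v,v')$ of its model.
If $\varphi=0$, then all edges of a given type carry the same weight.
Since $t\mapsto\bfM t$ permutes $\calG^*$, the resulting energy is a constant $E_0$ on $\calG^*$.

For general $\varphi$, consider one rotation, with parameter $\tau$ as in~\eqref{eq:tau}.
Its effect is as follows.
\begin{itemize}
\item
Let $v\neq y_i$ be a position adjacent to $x_i$, and write $W=W(x_i,v)$.
The cell at position $v$ of $S_t^+$ has squared entries $(\frac12-\tau)W$ with $x^+$ and $(\frac12+\tau)W$ with $x^-$.
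For the cell at position $v$ of $S_t^-$, these two values are exchanged.
The two cells have the same label, so $\tau$ cancels.
\item
The cell $y^-$ has squared entries $(\frac12+\tau)W_i$ with $x^+$ and $(\frac12-\tau)W_i$ with $x^-$.
By~\eqref{eq:four}, the label differences of these two edges are negatives of each other, so $\tau$ again cancels.
\item
The cell $y^+$ has squared entries $(\frac12-\tau)W_i$ with $x^+$ and $(\frac12+\tau)W_i$ with $x^-$.
By~\eqref{eq:four}, this adds $2\tau W_i$ at each of $\pm t$ and removes $2\tau W_i$ at each of $\pm\bfT t$.
\end{itemize}

Here $\tau W_i=W_0\varphi_j(t)$ where $j=j(i)$, and $\varphi_j$ is even.
Summing over $t$, site $i$ of one family thus changes the energy at $u$ by $4W_0[\varphi_j(u)-\varphi_j(\bfT_j^{-1}u)]$.
Each value of $j$ occurs at $\frac b2$ sites in each of the $f$ families.
The model energy is therefore $E_0+\kappa\,\partial\varphi$ where, by~\eqref{eq:f},
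\begin{equation}
\label{eq:kappa}
\kappa=2W_0bf\geq\frac{\rho m}{64B^2N}.
\end{equation}

Now return to the true entries.
There are $O(f\lambda B)$ types of edges, and each type changes the energy at any given $u$ by $O(\eta)$.
By~\eqref{eq:f}, the total change is $O(\eta Bm/N)=O(\frac m{bN})$.
Combining this with~\eqref{eq:irregular} gives
\begin{equation}
\label{eq:E}
E_\varphi=E_0+\kappa\,\partial\varphi+R_\varphi\quad\text{on }\calG^*,
\qquad
\max_{u\in\calG^*}|R_\varphi(u)|=O\bigl(\tfrac m{bN}\bigr),
\end{equation}
uniformly in $\varphi$ and $c$.
The function $R_\varphi$ is even and depends continuously on $\varphi$.

\smallskip\noindent\textit{Step 6: making the energy constant.}
Since $b\geq AK^3$ and $B=O(K)$, comparing~\eqref{eq:kappa} with~\eqref{eq:E} gives $|R_\varphi|/\kappa=O(1/A)$.
Fix $A$ large enough that $|R_\varphi|\leq\frac12h\kappa$, where $h$ is the constant of Lemma~\ref{lem:flow}.
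Let $\overline R_\varphi$ be the mean of $R_\varphi$ over $\calG^*$.
By that lemma, the set
\begin{equation*}
\Psi(\varphi)=\{\psi\in\mathcal F:\kappa\,\partial\psi=\overline R_\varphi-R_\varphi\}
\end{equation*}
is nonempty for every $\varphi\in\mathcal F$.
It is also convex, and $\Psi$ has a closed graph.
Kakutani's fixed point theorem gives $\varphi\in\mathcal F$ with $\varphi\in\Psi(\varphi)$.
For this $\varphi$, \eqref{eq:E} shows that $E_\varphi$ is constant on $\calG^*$.

By Lemma~\ref{lem:energy}, the matrices $\bfZ_g=\bfD_g\bfZ_\varphi\bfD_g^{\mathsf T}$ form a centered simplex.
They vanish outside the blocks indexed by edges of $\Gamma$.
Finally, $\rho\bfI+\bfC(c)$ is scalar on each cell and so commutes with $\bfD_g$.
Thus $\rho\bfI+\bfC(c)+\bfZ_g=\bfD_g\bfP_\varphi\bfD_g^{\mathsf T}$ is a projection of rank $r$.
\end{proof}

\section{Real equi-chordal tight fusion frames from sparse simplices}

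We now combine Theorem~\ref{thm:simplices} with Lemma~\ref{lem:glue}.
Since $A$ has been fixed, we have $b=O(K^3)$ and $\lambda=O(K^4)$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The hypothesis implies $m\geq CK^{20}$.
We first write $n$ as a sum of squares of primes that satisfy~\eqref{eq:p}.
Let $N_*=m/(b^2K\lambda)$, and note that $m/N_*=O(K^{11})$.
By Bertrand's postulate, there are primes $4\lambda<p_1<p_2\leq16\lambda$.
If $C$ is large, then $p_2^2\leq N_*$ and $p_1^2p_2^2\leq n$.
Let $p_3$ be the largest prime with $p_3^2\leq N_*$, so that $p_3^2\geq\frac14N_*$.
All three primes satisfy~\eqref{eq:p}.

Write $n=n_3p_3^2+n'$ where $n_3\geq0$ and $p_1^2p_2^2\leq n'<p_1^2p_2^2+p_3^2$.
Since $p_1^2$ and $p_2^2$ are relatively prime, $n'=n_1p_1^2+n_2p_2^2$ for some integers $n_1,n_2\geq0$.
Thus $n=N_1+\dotsb+N_w$, where each $N_x\in\{p_1^2,p_2^2,p_3^2\}$ and
\begin{equation*}
w\leq p_2^2+\frac{N_*}{p_1^2}+\frac{4n}{N_*}.
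\end{equation*}
The middle term is at most $m/(16b^2K\lambda^3)$, and the other two are $O(m/(CK^9))$.
Meanwhile $\sigma/(4\Delta^2)\geq m/(288bB^2)$, where $bB^2=O(K^5)$.
For large $C$, we therefore have
\begin{equation}
\label{eq:w}
4w\Delta^2\leq\sigma.
\end{equation}

Next we choose the centroids.
Since $w<\sigma$, the vectors $f_x\in\bbR^\sigma$ given by
\begin{equation*}
f_x(j)=\sqrt{\tfrac2\sigma}\cos\tfrac{\pi x(2j-1)}{2\sigma},\qquad x=1,\dotsc,w,
\end{equation*}
are orthonormal, and the entries of each one sum to zero.
With $\gamma=\frac{qn}{n-1}$, let
\begin{equation*}
c_x=\sqrt{\tfrac\gamma2}\,\Bigl(\tfrac1{\sqrt{N_x}}f_x-\tfrac1n\sum_{y=1}^w\sqrt{N_y}\,f_y\Bigr),
\qquad \bfC_x=\bfC(c_x).
\end{equation*}
Each control cell has two coordinates, and so
\begin{equation*}
\ip{\bfC_x}{\bfC_y}=2\ip{c_x}{c_y}=\gamma\bigl(\tfrac{\delta_{x,y}}{N_x}-\tfrac1n\bigr).
\end{equation*}
This is condition (iii) of Lemma~\ref{lem:glue}.
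Moreover, $\sum_y\sqrt{N_y}\leq n/p_1$, $\gamma\leq2\rho m$ and $\sigma\geq\frac m{2b}$, implying
\begin{equation*}
|c_x(j)|\leq\tfrac2{p_1}\sqrt{\tfrac\gamma\sigma}\leq\tfrac{\sqrt{\rho b}}{\lambda}\leq\tfrac\rho2.
\end{equation*}
Thus $c_x$ is admissible, as is any vector obtained by permuting its entries.

Let $\Gamma_x$ be the graph that Theorem~\ref{thm:simplices} provides for $N=N_x$.
Partition the cells into the control cells, the other two-element cells, and the singleton if there is one.
The first two classes each have at least $\sigma$ members.
By~\eqref{eq:w} and Lemma~\ref{lem:pack}, there are class-preserving permutations $\pi_x$ of the cells for which the graphs $\pi_x(\Gamma_x)$ are edge-disjoint.

For each $x$, apply Theorem~\ref{thm:simplices} to the admissible vector $c_x\circ\pi_x$, and then move the cells according to $\pi_x$.
This gives $N_x$ projections $\rho\bfI+\bfC_x+\bfZ_{x,g}$ of rank $r$, where $\{\bfZ_{x,g}\}_g$ is a centered simplex supported on the blocks indexed by edges of $\pi_x(\Gamma_x)$.
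These supports are pairwise disjoint, and they avoid the diagonal, where the matrices $\bfC_y$ are supported.
Conditions (i) and (ii) of Lemma~\ref{lem:glue} thus hold as well, and the $n$ projections form an $\ECTFF(m,n,r)$.
\end{proof}

Combining Theorem~\ref{thm:main} with Gerzon's bound determines the largest possible size of an ECTFF up to a constant factor whenever the rank is proportional to the dimension:

\begin{corollary}
For every $\delta\in(0,\frac12]$ there are constants $n_0$ and $c_0>0$ such that a real $\ECTFF(m,n,r)$ exists whenever $\delta m\leq r\leq(1-\delta)m$ and $n_0\leq n\leq c_0m^2$.
In particular:
\begin{enumerate}
\item[(a)] for $r$ in this range, the largest $n$ for which a real $\ECTFF(m,n,r)$ exists has order $m^2$ as $m\to\infty$;
\item[(b)] among all triples $(m,n,r)$ with $0<r<m\leq X$ and $2\leq n\leq\frac12m(m+1)$, the proportion that admit a real ECTFF is bounded away from zero as $X\to\infty$.
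\end{enumerate}
\end{corollary}

\begin{proof}
Here $K\leq1/\delta$, so we may take $n_0=C\delta^{-20}$ and $c_0=\delta^{20}/C$.
Claim (a) then follows from Theorem~\ref{thm:simplex}.
For (b), take $\delta=\frac13$.
\end{proof}

The rank need not be proportional to the dimension.
For example, if $0<\epsilon<\frac1{21}$ and $m$ is large, then Theorem~\ref{thm:main} applies whenever $m^{1-\epsilon}\leq r\leq\frac m2$ and $m^{21\epsilon}\leq n\leq m^{2-21\epsilon}$.
In addition, the Naimark complement of each ECTFF constructed here is a real $\ECTFF(nr-m,n,r)$.

We conclude with what this method does not achieve.
We have not optimized the constant $C$ or the exponent $20$.
The parameter count in Section~1 suggests existence for $n$ up to roughly $2r(m-r)$, and we reach this only up to a factor that is polynomial in $K$.
Theorem~\ref{thm:main} also says nothing when $r$ is bounded, and in particular it produces no new real ETFs or strongly regular graphs.
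It shows that the arithmetic conditions that govern $r=1$ have no counterpart, in the range of $n$ above, once $r$ is large relative to $m$.
It remains open how small $r$ can be before such conditions reappear.

\begin{thebibliography}{99}

\bibitem{CHRSS}
A.~R.~Calderbank, R.~H.~Hardin, E.~M.~Rains, P.~W.~Shor, N.~J.~A.~Sloane,
A group-theoretic framework for the construction of packings in Grassmannian spaces,
J.\ Algebraic Combin.\ 9 (1999) 129--140.

\bibitem{CFMWZ}
P.~G.~Casazza, M.~Fickus, D.~G.~Mixon, Y.~Wang, Z.~Zhou,
Constructing tight fusion frames,
Appl.\ Comput.\ Harmon.\ Anal.\ 30 (2011) 175--187.

\bibitem{CKM}
H.~Cohn, A.~Kumar, G.~Minton,
Optimal simplices and codes in projective spaces,
Geom.\ Topol.\ 20 (2016) 1289--1357.

\bibitem{CHS}
J.~H.~Conway, R.~H.~Hardin, N.~J.~A.~Sloane,
Packing lines, planes, etc.: packings in Grassmannian spaces,
Experiment.\ Math.\ 5 (1996) 139--159.

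\bibitem{DHST}
I.~S.~Dhillon, R.~W.~Heath, T.~Strohmer, J.~A.~Tropp,
Constructing packings in Grassmannian manifolds via alternating projection,
Experiment.\ Math.\ 17 (2008) 9--35.

\bibitem{FIJK}
M.~Fickus, J.~W.~Iverson, J.~Jasper, E.~J.~King,
Grassmannian codes from paired difference sets,
Des.\ Codes Cryptogr.\ 89 (2021) 2553--2576.

\bibitem{FIJM}
M.~Fickus, J.~W.~Iverson, J.~Jasper, D.~G.~Mixon,
Harmonic Grassmannian codes,
Appl.\ Comput.\ Harmon.\ Anal.\ 65 (2023) 1--39.

\bibitem{FJMPW}
M.~Fickus, J.~Jasper, D.~G.~Mixon, J.~D.~Peterson, C.~E.~Watson,
Equiangular tight frames with centroidal symmetry,
Appl.\ Comput.\ Harmon.\ Anal.\ 44 (2018) 476--496; arXiv:1509.04059.

\bibitem{FMW}
M.~Fickus, B.~R.~Mayo, C.~E.~Watson,
Certifying the novelty of equichordal tight fusion frames,
arXiv preprint (2021).

\bibitem{FMT}
M.~Fickus, D.~G.~Mixon, J.~C.~Tremain,
Steiner equiangular tight frames,
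Linear Algebra Appl.\ 436 (2012) 1014--1027.

\bibitem{GS}
J.~M.~Goethals, J.~J.~Seidel,
Strongly regular graphs derived from combinatorial designs,
Canad.\ J.\ Math.\ 22 (1970) 597--614.

\bibitem{Horn}
A.~Horn,
Doubly stochastic matrices and the diagonal of a rotation matrix,
Amer.\ J.\ Math.\ 76 (1954) 620--630.

\bibitem{King}
E.~J.~King,
New constructions and characterizations of flat and almost flat Grassmannian fusion frames,
arXiv:1612.05784 (2016).

\bibitem{KPCL}
G.~Kutyniok, A.~Pezeshki, R.~Calderbank, T.~Liu,
Robust dimension reduction, fusion frames, and Grassmannian packings,
Appl.\ Comput.\ Harmon.\ Anal.\ 26 (2009) 64--76.

\bibitem{Lubotzky}
A.~Lubotzky,
Discrete Groups, Expanding Graphs and Invariant Measures,
Birkh\"auser, 1994.

\bibitem{SS}
N.~Sauer, J.~Spencer,
Edge disjoint placement of graphs,
J.\ Combin.\ Theory Ser.\ B 25 (1978) 295--302.

\bibitem{STDH}
M.~A.~Sustik, J.~A.~Tropp, I.~S.~Dhillon, R.~W.~Heath,
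On the existence of equiangular tight frames,
Linear Algebra Appl.\ 426 (2007) 619--635.

\bibitem{Welch}
L.~R.~Welch,
Lower bounds on the maximum cross correlation of signals,
IEEE Trans.\ Inform.\ Theory 20 (1974) 397--399.

\bibitem{Zauner}
G.~Zauner,
Quantendesigns: Grundz\"uge einer nichtkommutativen Designtheorie,
Ph.D.\ thesis, University of Vienna, 1999.

\end{thebibliography}

\end{document}
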